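\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\T}{\top}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\col}{col}

\title{Lossless Terminal Costs for O'Shea-Zames-Falb Multipliers\\ in Discrete and Continuous Time}
\author{Claude}
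\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture of Scherer (2022) that his convex parametrization of integral quadratic constraints with a terminal cost is no more conservative than the frequency-domain test with general O'Shea-Zames-Falb multipliers. A monotone Riccati iteration yields a terminal cost that works for all plants and leaves the multiplier unchanged. We extend the parametrization and its tightness to arbitrary positive filters, to all exponential weights, and to continuous time. In both time domains and for multivariable plants, the resulting linear matrix inequalities determine the exact worst-case decay rate if any number of copies of the plant may be coupled through a convex function.

\medskip\noindent
\emph{Keywords:} Absolute stability, Dissipativity, Integral quadratic constraints, Positive systems, Riccati equations.
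\end{abstract}

\section{Introduction}

The multipliers of \citet{Osh67}, \citet{WilBro68} and \citet{ZamFal68}, called OZF multipliers below, provide the standard stability test for a linear system in feedback with the subdifferential of a convex function. In the theory of \citet{MegRan97} they enter through soft integral quadratic constraints (IQCs). These hold on the infinite horizon and do not directly bound the state at a given time. Hard IQCs do give such bounds, but they require a positive definite storage function, which can be restrictive.

IQCs with a terminal cost were introduced by \citet{SchVee18}, building on \citet{Sei15}, to combine the merits of both. For a fixed multiplier, a canonical factorization supplies a terminal cost that loses nothing; see \citet{SchKoe25} for factorizations in discrete time. However, this cost depends nonlinearly on the multiplier, which obstructs a joint convex search. For discrete-time OZF multipliers with finite impulse response, \citet{Sch22} found linear constraints on the multiplier and the terminal cost that guarantee a valid IQC. He conjectured that the resulting test is as powerful as the soft test with general OZF multipliers, and he noted the lack of a continuous-time version. The extension to exponential weights in \citet{Sch23} leaves tightness open as well.

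This paper makes three contributions. First, we extend the linear parametrization to all positive filters and to continuous time (Theorem~\ref{Tiqc}). Second, we show that it always contains a lossless terminal cost (Theorem~\ref{Ttight}), which proves the conjecture without any increase of the multiplier's length (Corollary~\ref{Cconj}). Third, we compare the test with the actual behavior of the loop. If it fails for some decay rate, then finitely many coupled copies of the plant have a trajectory whose rate is arbitrarily close to that one (Theorem~\ref{Texact}).

The third result has close predecessors. \citet{KhaSch22} proved that, for scalar plants in discrete time, the soft test is equivalent to input-output stability uniformly over all numbers of copies. Exact convergence rates were obtained from sums of spirals by \citet{PokSte26} for Nesterov's method and by \citet{PasTak26a} for the heavy-ball method. \citet{PasTak26b} extended this duality to stationary first-order methods with scalar coefficients, with finite-support results under nondegeneracy conditions, and also treated the heavy-ball flow. Our separation and interpolation steps follow the same pattern. To our knowledge, exactness is new for the convex test with a terminal cost, for multivariable plants, and for general plants in continuous time.

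Our main tool is borrowed from applied probability. The Wiener-Hopf factors of a random walk are generated by nonnegative measures \citep[Ch.~XII]{Fel71}, and the related nonsymmetric Riccati equations can be solved by monotone iteration \citep{Guo01}. We observe that such an iteration never leaves the set of admissible terminal costs.

Section~\ref{Srob} sets up the two tests. Sections~\ref{Szf}--\ref{Sexact} contain the three main results, Section~\ref{Salg} turns them into an algorithm, and Section~\ref{Sdis} discusses their limits. The longer proofs are collected in the appendix.

\medskip\noindent
\textbf{Notation.} We treat discrete time (DT, $\TT=\mathbb{Z}$) and continuous time (CT, $\TT=\R$) together. Signals are defined for $t\in\TT$ with $t\geq 0$ and are locally square integrable. In DT, $\sigma$ is the forward shift, $\hat s:=e^s$, and integrals over time are sums, with $\int_0^T=\sum_{t=0}^{T-1}$. In CT, $\sigma$ is the derivative and $\hat s:=s$. The decay exponent of a square matrix is
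\[
\dec(A):=\inf\{-\Re s\mid \hat s\text{ is an eigenvalue of }A\}\in\R\cup\{\infty\},
\]
so $\dec(A)>0$ means that $A$ is Schur in DT and Hurwitz in CT. We write $\He X:=(X+X^*)/2$. The symbols $\leq$, $<$ are meant entrywise, while $\preceq$, $\prec$ refer to the definiteness of matrices or quadratic forms. A matrix is doubly hyperdominant if its off-diagonal entries are nonpositive and its row and column sums are nonnegative. The class $\cF_d$ consists of all convex $f:\R^d\to\R$ with $f\geq f(0)=0$. The Fenchel conjugate $f^*$ of such a function is nonnegative.

\section{Robust Stability Analysis}\label{Srob}

Consider the loop
\begin{equation}\label{loop}
\sigma x=Ax+Bw,\qquad z=Cx+Dw,\qquad w(t)\in\partial f(z(t))
\end{equation}
with $f\in\cF_d$, and let $G(s):=C(\hat sI-A)^{-1}B+D$. We fix a real number $\al<\dec(A)$ and aim at bounding $x(t)$ by a multiple of $e^{-\al t}$. The setting of \citet{Sch22} is DT with $\al=0$.

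\begin{defi}
The set $\cM_\al$ of general OZF multipliers consists of all functions
\[
M(s)=g-\int e^{-s\tau}h(d\tau),
\]
where $g>0$ and $h$ is a nonnegative measure on $\TT\setminus\{0\}$ with $\int h(d\tau)\leq g$ and $\int e^{2\al\tau}h(d\tau)\leq g$.
\end{defi}

The two bounds say that $M(0)\geq0$ and $M(-2\al)\geq0$. They imply absolute convergence for $\Re s=-\al$. The \emph{soft test} asks for $M\in\cM_\al$ and $\eps>0$ with
\begin{equation}\label{fdi}
\He[M(s)G(s)]\preceq-\eps I\quad\text{for all $s$ with }\Re s=-\al .
\end{equation}

For computations, multipliers are generated by two filters.

\begin{defi}
A single-input pair $(A_i,B_i)$ is a \emph{positive filter} if $B_i\geq0$, all entries (DT) or all off-diagonal entries (CT) of $A_i$ are nonnegative, $\dec(A_i)>\max\{0,2\al\}$, and $q_i(s):=(\hat sI-A_i)^{-1}B_i$ satisfies $q_i(0)>0$.
\end{defi}

The last condition only excludes states that are identically zero. The basic example in DT is the shift register of length $\nu$, for which $A_i$ is the nilpotent upper Jordan block $J_\nu$ and $B_i$ is the last unit vector. In CT it is the chain of lags with $A_i=J_\nu-cI$ and the same $B_i$.

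Given two positive filters, a scalar $g$ and row vectors $C_1,C_2$, set
\begin{equation}\label{mult}
H_i(s):=C_iq_i(s),\qquad M(s):=g-H_1(s)-H_2(-2\al-s).
\end{equation}
Then $M\in\cM_\al$ under the linear constraints
\begin{equation}\label{conM}
g>0,\quad C_1\geq0,\quad C_2\geq0,\quad M(0)\geq0,\quad M(-2\al)\geq0 .
\end{equation}
The filters act on each of the $d$ channels, and we suppress the factor $\otimes I_d$ whenever their matrices are applied to signals. With
\begin{equation}\label{fil}
\sigma\xi_1=A_1\xi_1+B_1z,\qquad \sigma\xi_2=A_2\xi_2+B_2w,\qquad \xi_1(0)=0,\ \ \xi_2(0)=0,
\end{equation}
the supply rate and the terminal cost are
\[
S:=g\,w^\T z-w^\T C_1\xi_1-z^\T C_2\xi_2,\qquad V_E:=\xi_2^\T E\xi_1 .
\]
The IQC with terminal cost reads
\begin{equation}\label{iqc}
\int_0^Te^{2\al t}S(t)\,dt\geq e^{2\al T}V_E(T)\quad\text{for all }T>0 .
\end{equation}

Let $\eta:=\col(\xi_1,\xi_2,x)$, so that $\sigma\eta$ is a linear function of $(\eta,w)$. For a quadratic form $V$ in $\eta$, define a quadratic form in $(\eta,w)$ by
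\[
\cL V:=e^{2\al}V(\sigma\eta)-V(\eta)\ \ \text{(DT)},\qquad
\cL V:=\nabla V(\eta)^\T\sigma\eta+2\al V(\eta)\ \ \text{(CT)}.
\]
The \emph{test with terminal cost} asks for $V(\eta)=\eta^\T\cX\eta$ that satisfies the linear matrix inequalities (LMIs)
\begin{align}
\cL V+2S&\prec0,\label{lmi1}\\
U:=V+2V_E&\succ0.\label{lmi2}
\end{align}
Multiply \eqref{lmi1} by $e^{2\al t}$, integrate, and use \eqref{iqc}. For some $\eps>0$ this gives
\begin{equation}\label{sta}
e^{2\al T}U(\eta(T))+\eps\int_0^Te^{2\al t}\big(\|x(t)\|^2+\|w(t)\|^2\big)dt\leq V(\eta(0)).
\end{equation}
By \eqref{lmi2}, both the energy and the amplitude of $e^{\al t}x(t)$ are bounded in terms of $x(0)$.

On the line $\Re s=-\al$ we have $-2\al-s=\bar s$, and $\hat s$ is not an eigenvalue of $A$, $A_1$ or $A_2$. Hence, by the strict Kalman-Yakubovich-Popov (KYP) lemma \citep{Ran96}, \eqref{lmi1} has a symmetric solution $\cX$ iff the multiplier \eqref{mult} satisfies \eqref{fdi} for some $\eps>0$. The question is whether \eqref{iqc} and \eqref{lmi2} impose any further restriction.

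\section{Terminal Costs for Positive Filters}\label{Szf}

In DT, the difference of the two sides of \eqref{iqc} equals $\sum_{t,t'=0}^{T-1}\Lambda_T(E)_{tt'}\,w(t)^\T z(t')$ for some matrix $\Lambda_T(E)\in\R^{T\times T}$. For $\al=0$ and shift registers of lengths $\nu_1,\nu_2$, the main theorem of \citet[Sect.~5]{Sch22} states that \eqref{iqc} holds if
\begin{equation}\label{dhd}
\Lambda_{\nu_1+\nu_2+1}(E)\text{ is doubly hyperdominant}.
\end{equation}
Its proof shows that all $\Lambda_T(E)$ are then doubly hyperdominant. In the notation used there, $\Lambda_T(E)$ is $M_T(\lambda,\tilde\lambda,E)$, the entries of $C_1,C_2$ are the $\lambda_k,\tilde\lambda_k$ with $k\geq1$, and $g$ is the sum of all entries of $\lambda$ and $\tilde\lambda$.

To cover general positive filters, we introduce the row vectors
\[
p_i(s):=C_i(I-e^{-s}A_i)^{-1}\ \ \text{(DT)},\qquad p_i(s):=C_i(sI-A_i)^{-1}\ \ \text{(CT)}.
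\]
For $C_i\geq0$ and real $s\geq\min\{0,-2\al\}$ we have $p_i(s)\geq0$ and $q_i(s)>0$.

\begin{thm}\label{Tiqc}
Suppose that \eqref{conM} holds and that
\begin{equation}\label{conE}
E\geq0,\qquad Eq_1(0)\leq p_2(-2\al)^\T,\qquad E^\T q_2(0)\leq p_1(-2\al)^\T .
\end{equation}
Then \eqref{iqc} is valid for all $d$, all $f\in\cF_d$ and all signals with $w(t)\in\partial f(z(t))$. In DT, all matrices $\Lambda_T(E)$ are doubly hyperdominant.
\end{thm}

We prove this in Section~\ref{Piqc}. For fixed filters, the constraints \eqref{conM}, \eqref{lmi1}, \eqref{lmi2} and \eqref{conE} are linear in $(g,C_1,C_2,E,\cX)$. They form a finite-dimensional convex test in CT as well as in DT.

\section{Tightness}\label{Stight}

We now single out one solution of \eqref{conE}. In DT, let $\mu:=e^{2\al}$ and
\begin{gather*}
\kappa:=g-\mu B_2^\T EB_1,\qquad L_1:=C_1+\mu B_2^\T EA_1,\qquad L_2:=C_2+\mu B_1^\T E^\T A_2,\\
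\cR(E):=\mu A_2^\T EA_1+L_2^\T L_1/\kappa .
\end{gather*}
In CT, choose $\delta>0$ with $\frac12I+\delta(A_i-2|\al|I)\geq0$ for $i=1,2$, and let
\begin{gather*}
\kappa:=g,\qquad L_1:=C_1+B_2^\T E,\qquad L_2:=C_2+B_1^\T E^\T,\\
\cR(E):=E+\delta\big(A_2^\T E+EA_1+2\al E+L_2^\T L_1/\kappa\big).
\end{gather*}

\begin{lem}\label{Lric}
Let \eqref{conM} hold. Then the iterates $\cR^j(0)$ increase to a fixed point $E_*$ of $\cR$ that satisfies \eqref{conE}. At $E=E_*$ we have $\kappa>0$, $K_i:=L_i/\kappa\geq0$, and
\begin{equation}\label{fac}
S-\cL V_{E_*}=\kappa\,(w-K_2\xi_2)^\T(z-K_1\xi_1).
\end{equation}
With $\theta:=\min\{0,-2\al\}$, the functions $F_i(s):=1-K_iq_i(s)$ satisfy
\begin{equation}\label{wh}
M(s)=\kappa F_1(s)F_2(-2\al-s),\qquad F_i(\theta)\geq0,\qquad \Re F_i(s)\geq F_i(\Re s)>0\ \text{ for }\Re s>\theta .
\end{equation}
\end{lem}

For example, shift registers of length one and $\al=0$ give $E_*=\frac12\big(g-\sqrt{g^2-4C_1C_2}\big)$, while \eqref{conE} reads $0\leq E\leq\min\{C_1,C_2\}$. Note that $E_*$ does not depend on the plant.

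\begin{thm}\label{Ttight}
Let \eqref{conM} hold. For every plant with $\dec(A)>\al$, every solution $\cX$ of \eqref{lmi1} satisfies \eqref{lmi2} with $E=E_*$.
\end{thm}

The proofs are given in Sections~\ref{Pric} and~\ref{Ptight}. The conjecture in \citet[Sect.~7]{Sch22} is a special case.

\begin{coro}\label{Cconj}
Consider DT with $\al=0$ and shift registers of lengths $\nu_1,\nu_2$. The constraints \eqref{lmi1}, \eqref{lmi2}, \eqref{dhd} are feasible iff \eqref{fdi} holds for some $M\in\cM_0$ whose measure $h$ is supported in $[-\nu_2,\nu_1]$. They are feasible for some lengths iff \eqref{fdi} holds for some $M\in\cM_0$.
\end{coro}

\begin{proof}
A multiplier with this support has the form \eqref{mult} with \eqref{conM}. If it satisfies \eqref{fdi}, the KYP lemma gives \eqref{lmi1}. For $E=E_*$, Theorem~\ref{Ttight} gives \eqref{lmi2} and Theorem~\ref{Tiqc} gives \eqref{dhd}. Conversely, \eqref{lmi1} implies \eqref{fdi} and thus $M\neq0$. Row $\nu_1+1$ of the matrix in \eqref{dhd} does not involve $E$ and lists all coefficients of $M$, so $M\in\cM_0$. Finally, truncating $h$ keeps any $M\in\cM_0$ in $\cM_0$, and the truncations converge to $M$ uniformly on $\Re s=0$.
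\end{proof}

Theorem~\ref{Ttight} also covers robust quadratic performance. Suppose the plant has a disturbance input, and \eqref{lmi1} contains an additional quadratic term that is nonnegative for zero disturbance, as for an energy gain bound. Setting the disturbance to zero recovers \eqref{lmi1}, so \eqref{lmi2} again comes for free.

\section{Exactness}\label{Sexact}

A \emph{lift} of \eqref{loop} consists of $N\in\mathbb{N}$ copies of the linear system, whose stacked inputs and outputs are coupled by $w(t)\in\partial f(z(t))$ with some $f\in\cF_{dN}$. We can add \eqref{lmi1} over the copies and use Theorem~\ref{Tiqc} in dimension $dN$. Hence \eqref{sta} holds for all lifts with the same constants. Our third result shows that this is the only source of conservatism.

\begin{thm}\label{Texact}
Let $\He D\prec0$ and $\al<\dec(A)$. In both DT and CT, the following are equivalent.
\begin{enumerate}
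\item[a)] The constraints \eqref{conM}, \eqref{lmi1}, \eqref{lmi2}, \eqref{conE} are feasible for some positive filters.
\item[b)] Some $M\in\cM_\al$ satisfies \eqref{fdi} for some $\eps>0$.
\item[c)] There is a constant $c$ with $\int_0^\infty e^{2\al t}\|x(t)\|^2dt\leq c\|x(0)\|^2$ for all trajectories of all lifts.
\item[d)] For some nonzero $\be\in(\al,\dec(A))$, no lift has a trajectory with $\|x(t)\|=e^{-\be t}\|x(0)\|\neq0$ for all $t\geq0$.
\end{enumerate}
\end{thm}

The proof occupies Section~\ref{Pexact}. The hypothesis $\He D\prec0$ is necessary for a), as one sees by setting $\eta=0$ in \eqref{key} below. Moreover, a) and b) are equivalent without it. In DT, this follows by truncation as in Corollary~\ref{Cconj}. In CT, b) forces $\He D\prec0$, because the mean of $M(-\al+i\omega)G(-\al+i\omega)$ over $\omega\in[0,R]$ tends to $gD$ as $R\to\infty$.

\section{A Concrete Algorithm}\label{Salg}

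It is not necessary to search over the filter dynamics. In DT, truncation shows that sufficiently long shift registers can be used in a). In CT, take any $c$ with $A_i+cI\geq0$ for $i=1,2$. By the Perron-Frobenius theorem, $A_i+cI$ has the spectral radius $c-\dec(A_i)$. Therefore
\[
H_i(s)=\sum_{k=1}^\infty C_i(A_i+cI)^{k-1}B_i\,(s+c)^{-k}
\]
converges uniformly for $\Re s\geq\min\{0,-2\al\}$. The coefficients are nonnegative, so long truncations preserve \eqref{conM} and \eqref{fdi}. By Theorem~\ref{Ttight}, we may thus use chains of lags with any sufficiently large $c$ and a sufficiently large length. This leads to the following procedure.
\begin{enumerate}
\item Choose $\al$ and two shift registers (DT) or two chains of lags (CT).
\item Solve \eqref{conM}, \eqref{lmi1}, \eqref{lmi2}, \eqref{conE} for $(g,C_1,C_2,E,\cX)$.
\item Let $\al_*$ be the supremum of all $\al<\dec(A)$ for which this succeeds with some such filters.
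\end{enumerate}

\begin{coro}
If $\He D\prec0$, then
\[
\al_*=\inf\ \liminf_{t\to\infty}\Big(-\frac1t\log\|x(t)\|\Big),
\]
where the infimum extends over all trajectories of all lifts.
\end{coro}

\begin{proof}
By \eqref{sta}, the infimum is at least $\al_*$. The choice $f=0$ shows that it is at most $\dec(A)$. If $\al_*<\be<\dec(A)$ and $\be\neq0$, then a) fails for $\al\in(\al_*,\be)$. Hence d) fails, and some trajectory has the exponent $\be$.
\end{proof}

\section{Discussion}\label{Sdis}

We return to DT with $\al=0$ and shift registers. For stability, the polytope \eqref{conE} suffices. For amplitude bounds, the larger set \eqref{dhd} may be useful, and one might hope to gain more from terminal costs with nonzero diagonal blocks. This is impossible for costs that are valid in every dimension, as we show in Section~\ref{Pcomp}.

\begin{prop}\label{Pcomplete}
Fix $g,C_1,C_2$ and let $T=\nu_1+\nu_2+1$, $d=2T$ and $\xi=\col(\xi_1,\xi_2)$. Suppose that $Z=Z^\T$ satisfies $2\sum_{t=0}^{T-1}S(t)\geq\xi(T)^\T(Z\otimes I_d)\xi(T)$ for all $f\in\cF_d$ and all signals with $w(t)\in\partial f(z(t))$. Then $Z\preceq\left(\begin{smallmatrix}0&E^\T\\E&0\end{smallmatrix}\right)$ for some $E$ with \eqref{dhd}.
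\end{prop}

Two further strengthenings of our results are false. First, the lifts cannot be removed from Theorem~\ref{Texact}, since \citet{Kha26} gave a robustly stable scalar loop that admits no OZF multiplier.

Second, exactness does not extend to the numerical value of the bound $\sup_t\|C_ex(t)\|\leq\gamma\|x(0)\|$ computed in \citet[Sect.~6]{Sch22}. The LMIs used there amount to \eqref{lmi1}, \eqref{dhd}, $U\succ\|C_ex\|^2/\gamma$ and $V(0,0,x)\prec\gamma\|x\|^2$. For $d=1$ and \emph{every} input $w$ they imply
\begin{equation}\label{amp}
\frac1\gamma\|C_ex(T)\|^2+2\sum_{t,t'=0}^{T-1}\Lambda_T(E)_{tt'}\,w(t)z(t')\leq\gamma\|x(0)\|^2 .
\end{equation}
Consider the system
\[
\sigma x_1=0,\quad \sigma x_2=-2x_1,\quad \sigma x_3=-x_1+\tfrac12x_2+w,\quad z=2x_1-w,\quad C_ex=x_3 .
\]
In any lift, $w^\T z\geq0$ means $\|w-x_1\|\leq\|x_1\|$. Thus $\|x_3(1)\|\leq\|x_1(0)\|+\frac12\|x_2(0)\|$, $x_3(2)=-x_1(0)$, and $x_3(t)=0$ for $t\geq3$. The true bound is therefore at most $\sqrt5/2$. Now let $\ell$ be the last diagonal entry of $\Lambda_T(E)$, which is independent of $T$, and take $x(0)=\col(1,0,0)$ in \eqref{amp}. For $T=1$ and $w(0)=1$ we get $2\ell\leq\gamma$. For $T=2$ and $(w(0),w(1))=(0,-1)$ we have $(z(0),z(1))=(2,1)$ and $x_3(2)=-2$. Since $\Lambda_2(E)_{10}\leq0$, we get $4/\gamma-2\ell\leq\gamma$. Hence $\gamma\geq\sqrt2$ for all filter lengths.

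\section{Conclusions}

For OZF multipliers, the passage from soft IQCs to IQCs with a linearly parametrized terminal cost involves no loss, for any exponential weight and in either time domain. This confirms Scherer's conjecture and provides its continuous-time counterpart. The resulting LMIs deliver the exact worst-case decay rate over all lifts, together with transient bounds. Exact tests in a fixed dimension require other multipliers and are not addressed here.

\appendix
\section{Proofs}

For $\tau>0$ let $b_i(\tau):=A_i^{\tau-1}B_i$ in DT and $b_i(\tau):=e^{A_i\tau}B_i$ in CT, and let $b_i(\tau):=0$ for $\tau\leq0$. Then $b_i\geq0$ and $q_i(s)=\int e^{-s\tau}b_i(\tau)\,d\tau$ for $\Re s\geq\min\{0,-2\al\}$.

\subsection{Proof of Theorem~\ref{Tiqc}}\label{Piqc}

We insert the convolution formulas for the solutions of \eqref{fil}. The difference of the two sides of \eqref{iqc} becomes
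\begin{equation}\label{diff}
\int_0^Tge^{2\al t}w(t)^\T z(t)\,dt-\int_0^T\!\!\int_0^Tk(t,t')\,w(t)^\T z(t')\,dt'\,dt
\end{equation}
with the nonnegative kernel
\[
k(t,t'):=e^{2\al t}C_1b_1(t-t')+e^{2\al t'}C_2b_2(t'-t)+e^{2\al T}b_2(T-t)^\T Eb_1(T-t').
\]
Fix $t<T$ and set $u:=T-t$. The definition of $p_2$ gives
\[
e^{2\al u}p_2(-2\al)b_2(u)=\int_u^\infty e^{2\al\tau}C_2b_2(\tau)\,d\tau .
\]
With $\int b_1(\tau)d\tau=q_1(0)$ and \eqref{conE} we infer
\begin{align*}
e^{-2\al t}\int_0^Tk(t,t')\,dt'&\leq H_1(0)+\int_0^ue^{2\al\tau}C_2b_2(\tau)\,d\tau+e^{2\al u}p_2(-2\al)b_2(u)\\
&=H_1(0)+H_2(-2\al)=g-M(0)\leq g .
\end{align*}
Exchanging the two filters gives $e^{-2\al t'}\int_0^Tk(t,t')\,dt\leq g-M(-2\al)\leq g$. In DT, these two bounds and $k\geq0$ say that $\Lambda_T(E)$ is doubly hyperdominant.

By the Fenchel-Young inequality, $w(t)^\T z(t')\leq f^*(w(t))+f(z(t'))$, with equality for $t=t'$. The functions $f^*(w(\cdot))$ and $f(z(\cdot))$ are nonnegative and add up to $w^\T z$, so they are integrable on $[0,T]$. Hence the double integral in \eqref{diff} is at most $\int_0^Tge^{2\al t}[f^*(w(t))+f(z(t))]\,dt$, which equals the first integral.\qed

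\subsection{Proof of Lemma~\ref{Lric}}\label{Pric}

Let $\cE$ be the set of all $E\geq0$ with
\[
Eq_1(s_1)\leq p_2(s_2)^\T,\quad E^\T q_2(s_2)\leq p_1(s_1)^\T\quad\text{for }(s_1,s_2)\in\{(0,-2\al),(-2\al,0)\}.
\]
This set is compact and contains $0$, and its elements satisfy \eqref{conE}. We show $\cR(\cE)\subset\cE$. Fix $E\in\cE$ and one of the two pairs $(s_1,s_2)$, and abbreviate $q_i=q_i(s_i)$, $p_i=p_i(s_i)$.

In DT we have $A_1q_1+B_1=e^{s_1}q_1$, $\mu e^{s_1}=e^{-s_2}$ and $e^{-s_2}p_2B_2=H_2(s_2)$. Therefore
\[
\kappa-L_1q_1=g-H_1(s_1)-e^{-s_2}B_2^\T Eq_1\geq g-H_1(s_1)-H_2(s_2)=M(s_1)\geq0 .
\]
In CT the same holds without the factor $e^{-s_2}$. Exchanging the filters and transposing $E$ gives $\kappa\geq L_2q_2$. Since $L_i\geq C_i$ and $q_i>0$, we get $\kappa>0$ if $C_1$ or $C_2$ is nonzero. Otherwise $\cE=\{0\}$ and $\kappa=g>0$. In all cases $L_iq_i/\kappa\leq1$. In DT this implies
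\[
\cR(E)q_1\leq\mu A_2^\T EA_1q_1+L_2^\T=e^{-s_2}A_2^\T Eq_1+C_2^\T\leq e^{-s_2}A_2^\T p_2^\T+C_2^\T=p_2^\T .
\]
In CT we use $A_1q_1+B_1=s_1q_1$ and $P:=I+\delta(A_2-s_2I)\geq0$ to obtain
\[
\cR(E)q_1\leq P^\T Eq_1+\delta C_2^\T\leq P^\T p_2^\T+\delta C_2^\T=p_2^\T .
\]
By symmetry, $\cR(E)^\T q_2\leq p_1^\T$. On $\cE$, the map $\cR$ is nonnegative, continuous and entrywise nondecreasing; in CT this relies on the choice of $\delta$. Hence $\cR(\cE)\subset\cE$, and $\cR^j(0)$ increases to a fixed point $E_*\in\cE$.

Both sides of \eqref{fac} are bilinear in $(\xi_2,w)$ and $(\xi_1,z)$. The terms involving $w$ or $z$ agree by the definitions of $\kappa,L_1,L_2$, and the remaining term agrees because $\cR(E_*)=E_*$. Now take $d=1$ and substitute $z=w=1$, $\xi_1=q_1(s)$, $\xi_2=q_2(-2\al-s)$ in this identity. Then $S=M(s)$ and $\cL V_{E_*}=0$, which is the factorization in \eqref{wh}. Finally,
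\begin{equation}\label{Frep}
F_i(s)=1-\int e^{-s\tau}\phi_i(\tau)\,d\tau\quad\text{with}\quad\phi_i:=K_ib_i\geq0 .
\end{equation}
We showed $F_i(0)\geq0$ and $F_i(-2\al)\geq0$, so $F_i(\theta)\geq0$. As $\phi_i$ vanishes for $\tau\leq0$, the function $F_i$ is either identically one or strictly increasing on $[\theta,\infty)$. Together with \eqref{Frep}, this gives the last claim in \eqref{wh}.\qed

\subsection{Proof of Theorem~\ref{Ttight}}\label{Ptight}

For $U=V+2V_{E_*}$, the identity \eqref{fac} turns \eqref{lmi1} into
\begin{equation}\label{key}
\cL U+2\kappa\,(w-K_2\xi_2)^\T(z-K_1\xi_1)\prec0 .
\end{equation}
The feedback $w=K_2\xi_2$ removes the second term. It leads to a system $\sigma\eta=\mathcal{A}\eta$ for which $\cL U\prec0$. In the ordering $(\xi_2,x,\xi_1)$, the matrix $\mathcal{A}$ is block triangular with the diagonal blocks $A_2+B_2K_2$, $A$ and $A_1$. By \eqref{wh},
\[
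\det(\hat sI-A_2-B_2K_2)=\det(\hat sI-A_2)F_2(s)\neq0\quad\text{for }\Re s>\theta .
\]
Since $\theta\leq-\al$, we get $\dec(\mathcal{A})\geq\al$. If $\mathcal{A}$ had an eigenvalue $\hat s$ with $\Re s=-\al$, the Hermitian form associated with $\cL U$ would vanish on its eigenvector, contradicting $\cL U\prec0$. Hence $\dec(\mathcal{A})>\al$, and
\[
U(\eta(0))=-\int_0^\infty e^{2\al t}(\cL U)(\eta(t))\,dt>0
\]
along every solution of $\sigma\eta=\mathcal{A}\eta$ with $\eta(0)\neq0$.\qed

\subsection{Proof of Theorem~\ref{Texact}}\label{Pexact}

Statement a) implies b) by the KYP lemma and c) by \eqref{sta}. Moreover, c) implies d), since $\int_0^\infty e^{-2(\be-\al)t}dt>c$ for $\be$ close to $\al$. We now assume that a) fails and show that b) and d) fail.

Let $\cM_\al^0$ be the set of multipliers \eqref{mult} with \eqref{conM}, for arbitrary positive filters. It is a convex cone because filters can be connected in parallel. By the KYP lemma, Lemma~\ref{Lric} and Theorem~\ref{Ttight}, no $M\in\cM_\al^0$ satisfies \eqref{fdi}.

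\medskip\noindent
\emph{Step 1: A dual measure.} Let $\Omega:=[-\pi,\pi]$ in DT and $\Omega:=\R\cup\{\infty\}$ in CT, and let $\mathbb{S}$ be the unit sphere of $\mathbb{C}^d$. For $(\omega,v)\in\Omega\times\mathbb{S}$ write $s=-\al+i\omega$ and $\Gamma:=v^*G(s)v$. The functions $\Re[M(s)\Gamma]$ with $M\in\cM_\al^0$ form a convex cone of continuous functions on the compact space $\Omega\times\mathbb{S}$, and none of them is negative everywhere. The theorems of Hahn-Banach and Riesz yield a probability measure $m$ with
\begin{equation}\label{dual}
\int\Re[M(s)\Gamma]\,dm\geq0
\end{equation}
for all $M\in\cM_\al^0$. In CT, the integrand at $\omega=\infty$ is $g\,v^*(\He D)v<0$. Hence the restriction of $m$ to finite $\omega$ is nonzero and still satisfies \eqref{dual}. We replace $m$ by this restriction, normalized to mass one.

Next, \eqref{dual} holds for all $M\in\cM_\al$ with finitely supported $h$. In DT, these lie in $\cM_\al^0$. In CT, replace each $e^{-s\tau}$ by $(1+s\tau/k)^{-k}$. For large $k$, this is a positive multiple of the transfer function of a chain of lags, evaluated at $s$ if $\tau>0$ and at $-2\al-s$ if $\tau<0$. After increasing $g$ by an amount that tends to zero, we obtain elements of $\cM_\al^0$. They converge to $M$ pointwise and boundedly on $\Re s=-\al$, which proves the claim.

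With the bounded function
\begin{equation}\label{corr}
r(\tau):=\int\Re[e^{-i\omega\tau}\Gamma]\,dm,
\end{equation}
the integral in \eqref{dual} equals $g\,r(0)-\int e^{\al\tau}r(\tau)h(d\tau)$. For each finite set $J\subset\TT\setminus\{0\}$ we hence have
\[
\max\Big\{\sum_{\tau\in J}e^{\al\tau}r(\tau)h_\tau\ \Big|\ h\geq0,\ \sum_{\tau\in J}e^{2\al\tau}h_\tau\leq1,\ \sum_{\tau\in J}h_\tau\leq1\Big\}\leq r(0).
\]
Linear programming duality provides $a_+,a_-\geq0$ with
\begin{equation}\label{apm}
r(\tau)\leq a_+e^{\al\tau}+a_-e^{-\al\tau},\qquad r(0)=a_++a_-
\end{equation}
for $\tau\in J$, where the equation is achieved by increasing $a_+$ if necessary. By compactness, one pair $(a_+,a_-)$ works for all $\tau\in\TT$. For an arbitrary $M\in\cM_\al$, the integral in \eqref{dual} is then at least $a_+M(-2\al)+a_-M(0)\geq0$. Thus \eqref{dual} holds on all of $\cM_\al$, and b) fails.

We also need
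\begin{equation}\label{mom}
\int\omega^2\,dm<\infty,
\end{equation}
which is trivial in DT. In CT, adding \eqref{apm} at $\tau$ and $-\tau$ gives
\[
\int(1-\cos\omega\tau)(-\Re\Gamma)\,dm\leq r(0)(\cosh\al\tau-1).
\]
Since $\He D\prec0$, the function $-\Re\Gamma$ has a positive lower bound for $|\omega|\geq\omega_0$ and some $\omega_0$. The part $|\omega|<\omega_0$ of the integral is $O(\tau^2)$. Dividing by $\tau^2$ and using Fatou's lemma for $\tau\to0$ proves \eqref{mom}.

\medskip\noindent
\emph{Step 2: The test fails with a margin at faster rates.} Fix a nonzero $\be\in(\al,\dec(A))$. We claim that, for some $\eps>0$, no multiplier in $\cM_\be^0$ passes the soft test for $G-\eps I$ with the exponent $\be$.

Otherwise there are $\eps_j\downarrow0$ and $M_j\in\cM_\be^0$ with $\He[M_j(G-\eps_jI)]\prec0$ on $\Re s=-\be$. We apply Lemma~\ref{Lric} with $\be$ in place of $\al$, so that now $\theta=\min\{0,-2\be\}<-\be$. It gives factors $F_{1j},F_{2j}$ of $M_j$. On $\Re s=-\be$, the multiplier $M_j$ equals $F_{1j}/F_{2j}$ times a positive function. By \eqref{wh} and \eqref{Frep}, this quotient is bounded and holomorphic for $\Re s\geq-\be$, and so is $G$. The maximum principle for bounded harmonic functions shows
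\begin{equation}\label{half}
\He\big[(F_{1j}/F_{2j})(G-\eps_jI)\big]\preceq0\quad\text{for }\Re s\geq-\be .
\end{equation}

With $u=s-\theta$, each factor can be written as $F(s)=F(\theta)+\int(1-e^{-u\tau})e^{-\theta\tau}\phi(\tau)\,d\tau$. For $\Re u>0$ and $\tau>0$ we have $|1-e^{-u\tau}|\leq\min\{2,|u|\tau\}\leq2(2+|u|)(1-e^{-\tau})$. Hence the normalized factors $\tilde F_{ij}:=F_{ij}/F_{ij}(\theta+1)$ obey
\begin{equation}\label{growth}
|\tilde F_{ij}(s)|\leq2(2+|s-\theta|)\quad\text{for }\Re s>\theta .
\end{equation}
By Montel's theorem, along a subsequence $\tilde F_{ij}\to\tilde F_i$ locally uniformly on $\Re s>\theta$. The limits are real on the real axis, satisfy $\Re\tilde F_i\geq0$ and take the value one at $\theta+1$. By the minimum principle, $\Re\tilde F_i>0$. From \eqref{half} we get $\He[(\tilde F_1/\tilde F_2)G]\preceq0$ for $\Re s>-\be$. This inequality is strict for large real $s$ because $G(s)\to D$. By the strong maximum principle, it is strict on the whole open half-plane. In particular,
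\begin{equation}\label{neg}
\Re\big[\tilde F_1(s)\overline{\tilde F_2(s)}\,v^*G(s)v\big]<0\quad\text{for }\Re s=-\al,\ v\in\mathbb{S}.
\end{equation}

On the other hand, $M_j'(s):=F_{1j}(s)F_{2j}(-2\al-s)$ belongs to $\cM_\al$. To see this, we multiply out \eqref{Frep}. The constant term is at least one, and for $\tau>0$ the density of $h$ is
\begin{align*}
h(\tau)&=\phi_{1j}(\tau)-\int\phi_{1j}(\tau+t)\phi_{2j}(t)e^{2\al t}dt,\\
e^{-2\al\tau}h(-\tau)&=\phi_{2j}(\tau)-\int\phi_{2j}(\tau+t)\phi_{1j}(t)e^{2\al t}dt .
\end{align*}
The right-hand sides are nonincreasing in $\al$. They are nonnegative if $\al$ is replaced by $\be$, since $M_j\in\cM_\be$. Thus $h\geq0$. Moreover, $0\geq\theta$ and $-2\al\geq\theta$, so the transforms converge absolutely at $s=0$ and $s=-2\al$, and $M_j'$ is nonnegative there.

Consequently, \eqref{dual} gives $\int\Re[\tilde F_{1j}\overline{\tilde F_{2j}}\,\Gamma]\,dm\geq0$ for all $j$. By \eqref{mom}, \eqref{growth} and dominated convergence, this persists in the limit. It contradicts \eqref{neg}, which proves the claim.

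\medskip\noindent
\emph{Step 3: Finitely many frequencies suffice.} We apply Step~1 to $G-\eps I$ and $\be$, and denote the new measure again by $m$. Let $r$ be given by \eqref{corr} with $\Gamma=v^*G(-\be+i\omega)v$. Then \eqref{apm}, with $\be$ in place of $\al$, holds for the function $r(\tau)-\eps\int\cos(\omega\tau)\,dm$. After adding $\eps/2$ to both coefficients, we have $a_\pm\geq\eps/2$ and
\begin{equation}\label{psi}
\psi(\tau):=a_+e^{\be\tau}+a_-e^{-\be\tau}-r(\tau)\geq\eps(\cosh\be\tau-1)\geq\tfrac12\eps\be^2\tau^2,\qquad\psi(0)=0 .
\end{equation}
In CT, $\psi$ is twice continuously differentiable by \eqref{mom}, and so $\psi'(0)=0$.

Choose measurable maps $(\omega,v)\mapsto(\omega_j,v_j)$ with finite range, $|\omega_j|\leq|\omega|$ and $v_j\in\mathbb{S}$, that converge pointwise to the identity. Let $m_j$ be the image measures of $m$, and $r_j$ the corresponding functions \eqref{corr}. These functions are uniformly bounded. By \eqref{mom} and dominated convergence, $r_j\to r$ uniformly on bounded sets, in CT together with the first two derivatives. Since $\be\neq0$, we can pick $a_{\pm,j}\to a_\pm$ such that
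\[
\psi_j(\tau):=a_{+,j}e^{\be\tau}+a_{-,j}e^{-\be\tau}-r_j(\tau)
\]
satisfies $\psi_j(0)=0$ and, in CT, also $\psi_j'(0)=0$.

For large $j$ we have $a_{\pm,j}\geq\eps/4$. Hence $\psi_j(\tau)\geq0$ for $|\tau|\geq R$, with $R$ independent of $j$. For $|\tau|\leq R$ we have $|\psi_j(\tau)-\psi(\tau)|\leq c_j\tau^2$ with $c_j\to0$. In DT this holds because $\tau$ is an integer, and in CT it follows from Taylor's formula. By \eqref{psi}, $\psi_j\geq0$ on $\TT$ for large $j$. We fix such a $j$ and drop this index.

\medskip\noindent
\emph{Step 4: The trajectory.} Now $m$ has the masses $m_l$ at finitely many points $(\omega_l,v_l)$. With $s_l:=-\be+i\omega_l$, the signals
\[
w_l(t):=\sqrt{m_l}\,e^{s_lt}v_l,\qquad x_l(t):=(\hat s_lI-A)^{-1}Bw_l(t),\qquad z_l(t):=G(s_l)w_l(t)
\]
solve the linear system. So do their real and imaginary parts, which we stack into real signals $w,x,z$. Then $\|w(t)\|=e^{-\be t}$, $\|x(t)\|=e^{-\be t}\|x(0)\|$, and
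\begin{equation}\label{interp}
w(t)^\T z(t')=e^{-\be(t+t')}r(t-t')\leq a_+e^{-2\be t'}+a_-e^{-2\be t},
\end{equation}
with equality for $t=t'$. Define the convex function
\[
f(y):=\max\Big\{0,\ \sup_{t\geq0}\big[w(t)^\T y-a_-e^{-2\be t}\big]\Big\}.
\]
It satisfies $0\leq f(y)\leq\|y\|^2/(4a_-)$ and hence defines a lift. By \eqref{interp}, the value $f(z(t'))=a_+e^{-2\be t'}$ is attained by the affine function with index $t=t'$. Thus $w(t')\in\partial f(z(t'))$ for all $t'\geq0$. Finally, $x(0)\neq0$, since otherwise $a_++a_-=w(0)^\T Dw(0)<0$. As $\be$ was arbitrary, d) fails.\qed

\subsection{Proof of Proposition~\ref{Pcomplete}}\label{Pcomp}

For a matrix $X$ let $\mathcal{J}(X):=\left(\begin{smallmatrix}0&X^\T\\X&0\end{smallmatrix}\right)$. Let $\Pi$ select the last $\nu_1$ samples of $z$ and the last $\nu_2$ samples of $w$ from the list $z(0),\ldots,z(T-1),w(0),\ldots,w(T-1)$, and set $Q:=\mathcal{J}(\Lambda_T(0))-\Pi^\T Z\Pi$. The hypothesis says that $\operatorname{tr}(QW)\geq0$ for the Gram matrix $W$ of any such list generated by some $f\in\cF_d$.

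We claim that $Q=\mathcal{J}(\Lambda)+Q_+$ with a doubly hyperdominant $\Lambda$ and some $Q_+\succeq0$. The cone of all such sums is closed, because the trace of the sum bounds $Q_+$. If the claim were false, separation would give $W\succeq0$ with $\operatorname{tr}(QW)<0$ and $\operatorname{tr}(\mathcal{J}(\Lambda)W)\geq0$ for all doubly hyperdominant $\Lambda$. Write $W$ as the Gram matrix of vectors $z(t),w(t)\in\R^{2T}$. We test with $\Lambda=I-P$, where $P$ arises from a permutation matrix of size $T+1$ by deleting the last row and column. This shows that the pairs $(z(t),w(t))$ together with $(0,0)$ form a cyclically monotone set. By \citet{Roc66}, a finite cyclically monotone set lies in the graph of the subdifferential of a maximum of finitely many affine functions. After subtracting a constant, this function belongs to $\cF_d$, which contradicts $\operatorname{tr}(QW)<0$.

The diagonal entries of $Q_+=Q-\mathcal{J}(\Lambda)$ vanish outside the indices selected by $\Pi$, and hence so do the corresponding rows and columns. Therefore $\Lambda_T(0)-\Lambda$ vanishes outside its lower right $\nu_2\times\nu_1$ block, which we call $E$. Then $\Lambda=\Lambda_T(E)$ and $\mathcal{J}(E)-Z=\Pi Q_+\Pi^\T\succeq0$.\qed

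\end{document}
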